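# Repeating the factor-2 argument: a short proof of Yan's posted-price theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan proved that greedy sequential posted pricing approximates optimal revenue and welfare within a factor $e/(e-1)$ for matroids, $1/(1-k^ke^{-k}/k!)$ for $k$ units, and $p+1$ for $p$-independent systems. We give a self-contained proof of about one page. The main observation is that the matroid bound needs no separate machinery. The counting inequality that gives $p+1$, and hence $2$ for matroids, gives $e/(e-1)$ when it is applied repeatedly to thin samples. The proof uses no correlation-gap theorem, no submodular functions and no differential inequality.

## 1. The theorem

**Environments.** Let $N$ be a finite set of agents. Let $\mathcal I\subseteq 2^N$ be a nonempty, downward-closed family of *feasible* sets. A *base* of $S\subseteq N$ is a maximal feasible subset of $S$, and $r(S)$ is the largest size of a base of $S$.

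The system is *$p$-independent* if $r(S)\le p|B|$ for every $S$ and every base $B$ of $S$. Matroids are exactly the $1$-independent systems: all bases of a set have the same size. In a *$k$-unit auction* ($k\ge1$), the feasible sets are those of size at most $k$.

**Values and prices.** Agent $i$ has a value $v_i$. As in [Y], the values are independent and have densities on a bounded interval $[0,H]$. A sale at price $P$ to an agent of value $v$ earns $g(v,P)$, where $g(v,P)=P$ for revenue and $g(v,P)=v$ for welfare. Fix either objective.

A random price $P$, independent of $v_i$, has *sale probability* $\Pr[v_i\ge P]$ and *gain* $\mathbb E[g(v_i,P)\mathbf 1\{v_i\ge P\}]$. Let $G_i(x)$ be the largest gain of a random price with sale probability $x$. This is Yan's ironed curve. The maximum exists because the attainable pairs (sale probability, gain) form the convex hull of a compact plane curve.

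**The benchmark.** As in [Y], a truthful mechanism presents each agent $i$ with a take-it-or-leave-it price $T_i\in[0,\infty]$, determined by the other agents' values and the mechanism's coins. Its winner set $W$ is always feasible. The benchmark is Myerson's mechanism for revenue and the VCG mechanism for welfare. We use only that they have this form.

**Greedy-SPM** [CHMS, Y].

1. Let $q_i=\Pr[i\in W]$, and discard the agents with $q_i=0$.
2. Independently for each $i$, draw a price $P_i$ with sale probability $q_i$ and gain $G_i(q_i)$.
3. Visit the agents in decreasing order of $w_i=G_i(q_i)/q_i$, breaking ties in any fixed way. Offer $P_i$ to agent $i$ if she can feasibly be added to the buyers so far.

**Theorem 1** (Yan [Y, Section 4]). *For revenue and for welfare, the expected objective of greedy-SPM is at least $\alpha$ times that of the benchmark, where*

- **(a)** $\alpha=1-1/e$ *for matroids;*
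- **(b)** $\alpha=1-k^ke^{-k}/k!$ *for $k$-unit auctions;*
- **(c)** $\alpha=1/(p+1)$ *for $p$-independent systems.*

## 2. Earlier proofs and what is new

Yan reduces the theorem to bounds on correlation gaps of weighted rank functions. He then treats the three cases by three different methods.

**Matroids.** Chawla, Hartline, Malec and Sivan [CHMS] obtained the factor $2$ by charging blocked agents to served ones. For $e/(e-1)$, Yan imports the correlation-gap theorem for monotone submodular functions. He remarks that the result would be difficult to obtain without it.

Calinescu, Chekuri, Pál and Vondrák [CCPV] prove that theorem with an auxiliary extension of the function, Poisson clocks and a differential inequality. Agrawal, Ding, Saberi and Ye [ADSY] use cost sharing, after splitting elements until the worst-case distribution is a partition. The shortest variant I know differentiates the multilinear extension along a ray and solves the resulting differential inequality, as in the analysis of continuous greedy [V]. One can also use the concavity of Poisson-rounded rank functions [DRY], which rests on a Hessian computation.

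**$k$ units.** Yan uses cross-convexity, symmetrization, two monotonicity arguments and a binomial limit. Chakraborty et al. [CEGMM] independently reached the same constant by splitting Bernoulli variables and taking a Poisson limit. The shortest earlier route I know is that of Barman et al. [BFGG, BFF]. It compares a Bernoulli sum with a Poisson variable in the convex order, and then analyses separately how the ratio depends on the mean. The constant also follows from stronger results on contention resolution [KS, DLN] and on matroid unions [CSZ].

**$p$-independent systems.** Yan extends the weighted charging argument of [CHMS], grouping the blocked agents by the time at which they are passed over.

**What is new.** The theorem and its constants are Yan's. The contribution is the proof.

1. Parts (a) and (c) come from one elementary inequality, Lemma 3. One application gives (c). For a matroid, $L$ applications give $1-(1+1/L)^{-L}$. This is the $1/2$ of [CHMS] when $L=1$, and it tends to $1-1/e$. I have not seen this derivation elsewhere.
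2. In (b), one telescoping sum produces the constant and covers every mean at once. No worst-case instance has to be identified.
3. Weights are removed once, for all three cases. Weighted rank functions, their submodularity and the optimality of weighted greedy are never needed.

The shortest earlier proofs listed above add up to three separate arguments. The proof below has two, and the one it drops is the analytic one that Yan imported.

**What is borrowed.** The charging idea and the bound on the benchmark are from [CHMS, Y]. Writing a random set as a union of thin ones is the standard "sprinkling" device, and is related to the splitting in [ADSY]. The Bernoulli–Poisson comparison is classical and is used in [BFGG, BFF]; we prove the case we need. Reductions to unit weights appear in [Y, CEGMM, HKLV].

Our recurrence is a discrete counterpart of the differential inequality in [CCPV]. The difference is that we count blocked agents at the *end* of a step. The inequality then holds with no error term for a step of any size, so the same lemma also handles the single large step in (c).

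## 3. Counting sales

Write $q(S)=\sum_{i\in S}q_i$. In this section, $q\in[0,1]^N$ is any vector with
$$q(S)\le r(S)\qquad\text{for all }S\subseteq N,\tag{1}$$
and $m=q(N)$.

Call agent $i$ *free* for a feasible set $X$ if $i\notin X$ and $X\cup\{i\}$ is feasible. Suppose some agents are declared *active*. A *pass* starts from a feasible set and visits all agents in a fixed order. It adds each agent who is active and is free for the current set.

**Theorem 2.** *Let the active set $D$ contain each $i$ independently with probability $q_i$. Let $A$ be the result of a pass started from $\varnothing$. Then $\mathbb E|A|\ge\alpha m$, with $\alpha$ as in Theorem 1.*

**Lemma 3.** *In a $p$-independent system, let the agents be active independently, agent $i$ with probability at least $\varepsilon q_i$, where $\varepsilon>0$. If a pass starts from a fixed feasible set $B$ and ends with $B'$, then*
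$$\mathbb E|B'|-|B|\ \ge\ \varepsilon\,\bigl(m-p\,\mathbb E|B'|\bigr).$$

*Proof.* Let $S$ be the set of agents who are not free for $B'$. Then $B'$ is a base of $S$, so
$$q(S)\le r(S)\le p|B'|.$$
Every agent outside $S$ was also free at her turn, because the current set was then a subset of $B'$.

An agent is added exactly when she is free at her turn and is active. These two events are independent, since the first depends only on earlier agents. Hence
$$\mathbb E|B'|-|B|\ \ge\ \sum_i\varepsilon q_i\Pr[i\text{ is free at her turn}]\ \ge\ \varepsilon\,\mathbb E\,q(N\setminus S)\ \ge\ \varepsilon\bigl(m-p\,\mathbb E|B'|\bigr).\qquad\blacksquare$$

**Proof of Theorem 2(c).** Take $B=\varnothing$ and $\varepsilon=1$. The lemma gives $(p+1)\,\mathbb E|A|\ge m$. $\blacksquare$

**Proof of Theorem 2(a).** Fix an integer $L\ge1$, and define $t_i\in[0,1]$ by $(1-t_i)^L=1-q_i$. Generate $D$ as the union of independent sets $D_1,\dots,D_L$, each containing each $i$ independently with probability $t_i$. By the union bound, $t_i\ge q_i/L$.

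For the analysis only, start from $\varnothing$ and make $L$ consecutive passes, with active sets $D_1,\dots,D_L$. Let $a_j$ be the expected size of the current set after $j$ passes, so $a_0=0$. Apply Lemma 3 with $p=1$ and $\varepsilon=1/L$, conditionally on the earlier passes, and average:
$$a_j-a_{j-1}\ \ge\ \frac{m-a_j}{L},\qquad\text{that is,}\qquad m-a_j\ \le\ \frac{m-a_{j-1}}{1+1/L}.$$

The $L$ passes produce a feasible subset of $D$. The single pass produces a base $A$ of $D$, and in a matroid no feasible subset of $D$ is larger than a base. Therefore
$$\mathbb E|A|\ \ge\ a_L\ \ge\ \bigl(1-(1+1/L)^{-L}\bigr)\,m .$$
Let $L\to\infty$. $\blacksquare$

**Proof of Theorem 2(b).** Here $m\le k$ by (1), and $|A|=\min(|D|,k)$. Writing $x^+=\max(x,0)$, we have
$$\mathbb E|A|=m-\mathbb E(|D|-k)^+ .$$

For all integers $c$ and $y$ with $y\ge0$,
$$(c+y)^+\ \ge\ c^++y\,\mathbf 1\{c\ge0\},\qquad\text{with equality if }y\in\{0,1\}.$$
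The right side is affine in $y$. So, conditioning on the other summands of $|D|$, replacing the indicator $\mathbf 1\{i\in D\}$ by an independent Poisson variable of the same mean cannot decrease the expected excess over $k$.

Replace all the indicators in turn. Their sum becomes Poisson with mean $m$. Its probabilities $\pi_j=e^{-m}m^j/j!$ satisfy $j\pi_j=m\pi_{j-1}$. Since $m\le k$,
$$\mathbb E(|D|-k)^+\ \le\ \sum_{j>k}(j-k)\pi_j\ \le\ \sum_{j>k}(j-m)\pi_j\ =\ m\sum_{j>k}(\pi_{j-1}-\pi_j)\ =\ m\pi_k .$$
Finally, $\pi_k\le k^ke^{-k}/k!$, because $x^ke^{-x}$ is largest on $[0,\infty)$ at $x=k$. $\blacksquare$

## 4. Proof of Theorem 1

The winning probabilities satisfy (1), since $q(S)=\mathbb E|W\cap S|\le r(S)$.

The benchmark's price $T_i$ is independent of $v_i$ and has sale probability $q_i$. By the definition of $G_i$, its gain is at most $G_i(q_i)=w_iq_i$. So
$$\mathbb E[\text{objective of the benchmark}]\ \le\ \sum_i w_iq_i.\tag{2}$$

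Greedy-SPM is a pass from $\varnothing$ with active set $D=\{i:v_i\ge P_i\}$, which contains each $i$ independently with probability $q_i$. Let $A$ be its set of buyers. Whether $i$ receives an offer is independent of $(v_i,P_i)$. Her expected contribution is therefore $\Pr[i\text{ receives an offer}]\cdot w_iq_i=w_i\Pr[i\in A]$. So
$$\mathbb E[\text{objective of greedy-SPM}]\ =\ \mathbb E\sum_{i\in A}w_i.\tag{3}$$

Number the agents $1,\dots,n$ in visiting order, so that $w_1\ge\dots\ge w_n\ge w_{n+1}:=0$. The first $j$ steps form a pass in the system restricted to $[j]=\{1,\dots,j\}$. Restriction preserves (1) and each of the three types of environment. Theorem 2 thus gives $\mathbb E|A\cap[j]|\ge\alpha\,q([j])$ for every $j$. Hence
$$\mathbb E\sum_{i\in A}w_i=\sum_{j=1}^n(w_j-w_{j+1})\,\mathbb E|A\cap[j]|\ \ge\ \alpha\sum_{j=1}^n(w_j-w_{j+1})\,q([j])=\alpha\sum_iw_iq_i.\tag{4}$$
Together, (2), (3) and (4) prove the theorem. $\blacksquare$

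## 5. Remarks

**The correlation-gap bounds are consequences.** Inequality (4) holds for all nonnegative weights and every $q$ satisfying (1), when the pass is made in order of decreasing weight. Let $w^*(S)$ be the largest weight of a feasible subset of $S$. Let $R$ be any random set, and let $R'$ be the independent random set with the same marginals.

Choose a heaviest feasible subset $W$ of $R$, and put $q_i=\Pr[i\in W]$. Then $q$ satisfies (1) and $q_i\le\Pr[i\in R]$, so we may couple $D\subseteq R'$. By (4),
$$\mathbb E\,w^*(R')\ \ge\ \mathbb E\sum_{i\in A}w_i\ \ge\ \alpha\sum_iw_iq_i\ =\ \alpha\,\mathbb E\,w^*(R).$$
So the weighted rank function has correlation gap at most $1/\alpha$ in all three cases.

**The convex-programming variant.** Yan [Y, Section 3.4] notes, deferring the details, that one may instead choose $q$ to maximize $\sum_iG_i(q_i)$ subject to (1). The proof above covers this variant. Relations (3) and (4) hold for that $q$, and by (2) the maximum is at least the benchmark's expected objective.

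**Scope.** Yan also computes the exact correlation gap of a uniform matroid on a fixed number of elements, and gives a $p/\log p$ lower bound for $p$-independent systems. These are not part of his main theorem, and they are neither used nor reproved here.

## References

[ADSY] S. Agrawal, Y. Ding, A. Saberi, Y. Ye. Correlation robust stochastic optimization. SODA 2010. arXiv:0902.1792.

[BFF] S. Barman, O. Fawzi, P. Fermé. Tight approximation guarantees for concave coverage problems. STACS 2021. arXiv:2010.00970.

[BFGG] S. Barman, O. Fawzi, S. Ghoshal, E. Gürpınar. Tight approximation bounds for maximum multi-coverage. IPCO 2020. arXiv:1905.00640.

[CCPV] G. Calinescu, C. Chekuri, M. Pál, J. Vondrák. Maximizing a submodular set function subject to a matroid constraint. IPCO 2007.

[CEGMM] T. Chakraborty, E. Even-Dar, S. Guha, Y. Mansour, S. Muthukrishnan. Approximation schemes for sequential posted pricing in multi-unit auctions. WINE 2010. arXiv:1008.1616.

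[CHMS] S. Chawla, J. Hartline, D. Malec, B. Sivan. Multi-parameter mechanism design and sequential posted pricing. STOC 2010.

[CSZ] C. Chekuri, J. Song, W. Zhang. Contention resolution for the ℓ-fold union of a matroid via the correlation gap. SOSA 2024.

[DLN] S. Dughmi, V. Livanos, P. Nuti. Optimal contention resolution from samples. arXiv:2611.08673, 2026.

[DRY] S. Dughmi, T. Roughgarden, Q. Yan. From convex optimization to randomized mechanisms: toward optimal combinatorial auctions. STOC 2011.

[HKLV] E. Husić, Z. K. Koh, G. Loho, L. A. Végh. On the correlation gap of matroids. Mathematical Programming, 2024. arXiv:2209.09896.

[KS] D. Kashaev, R. Santiago. A simple optimal contention resolution scheme for uniform matroids. arXiv:2105.11992.

[V] J. Vondrák. Optimal approximation for the submodular welfare problem in the value oracle model. STOC 2008.

[Y] Q. Yan. Mechanism design via correlation gap. SODA 2011. arXiv:1008.1843.
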